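# SYNCHRONIZATION AND ULAM APPROXIMATION IN THE RANDOM LOGISTIC MAP

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We study the logistic map whose parameter equals $4$ with probability $p$ and $1/2$ otherwise. For $1/3<p\le 0.45$ we prove that it has exactly one stationary measure on $(0,1)$, that its Lyapunov exponent is negative, and that trajectories synchronize. We also prove that Ulam's matrices recover this measure and its exponent, as Loreto, Paladin, Pasquini and Vulpiani expected from their simulations. An exact identity makes the exponent positive for $p\ge1/2$, and a stationary measure on $(0,1)$ exists for every $p>1/3$ other than $1/2$.

PACS NUMBERS: 05.40.-a, 05.45.-a

## 1. INTRODUCTION

The random composition of an expanding and a contracting map is a basic model of on-off intermittency. Loreto, Paladin, Pasquini and Vulpiani [1] considered

$$x_{n+1}=r_{n+1}x_n(1-x_n),\tag{1}$$

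where the $r_n$ are independent, equal to $4$ with probability $p$ and to $1/2$ with probability $q=1-p$. The mean expansion rate at the origin is $\chi=(3p-1)\ln 2$, and the origin attracts for $p<1/3$. Their simulations show an intermittent, synchronized regime for $1/3<p<p_c\simeq0.47$, and chaos above $p_c$. In the intermittent regime Ulam's approximation of the Lyapunov exponent converged very slowly, if at all. They expected it to reach the correct value eventually.

To our knowledge, even the existence of a stationary measure in this regime has not been proved. Athreya and Dai [2] obtain one when $E\ln r>0$ and $E|\ln(4-r)|<\infty$, and the second condition fails for (1). The obstruction can be real: for the parameters $\{2,4\}$, the absolutely continuous stationary measure is infinite when $4$ has probability at most $1/2$ [3,4]. In that example the critical orbit is finite, whereas for (1) it is dense.

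Sufficient conditions for the synchronization of random logistic maps are given in [3,5]. The recent theory of Barrientos and Malicet [6] needs a continuous proper Lyapunov function on $(0,1)$. None exists here, because $1/2$ can be mapped to $1$, and their logistic application has parameters below $3$. The results on Ulam's method in [7,8] assume expansion or contraction on average in a uniform sense, which (1) lacks.

Call a stationary probability measure $\nu$ *nontrivial* if $\nu((0,1))=1$. Its Lyapunov exponent is

$$\lambda(\nu)=\chi+\int\ln|1-2x|\,d\nu .$$

Let $\nu_N$ be the piecewise uniform measure given by any fixed probability vector of the averaged Ulam matrix on $N$ equal cells. Define $\lambda_N$ by the same formula. Let $\mathcal N$ be the countable set of points that some composition of the two maps, possibly empty, sends to $1/2$.

**Theorem.** *Let $1/3<p<1$.*

*(a) If $p\ne1/2$, a nontrivial stationary measure exists.*

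*(b) Every nontrivial stationary measure satisfies*

$$\lambda(\nu)=\frac{2p-1}{2p}\,\chi-\frac q{2p}\int\ln\Big(1-\frac{x(1-x)}2\Big)d\nu .\tag{2}$$

*This number is negative if $p\le9/20$ and positive if $p\ge1/2$.*

*(c) Suppose that some nontrivial stationary measure $\nu$ has $\lambda(\nu)<0$, as is the case for $p\le 9/20$. Then $\nu$ is the only nontrivial stationary measure, and its support is $[0,1]$. For $x_0,y_0\in(0,1)\setminus\mathcal N$, the law of $x_n$ tends weakly to $\nu$, and almost surely so do its empirical measures. Under the same noise, almost surely,*

$$\limsup_{n\to\infty}\frac1n\ln|x_n-y_n|\le\lambda(\nu).$$

*(d) Under the assumption of (c), $\nu_N\to\nu$ weakly and $\lambda_N\to\lambda(\nu)$.*

Sect. 2 derives (2) and the consequences of a negative exponent. Sect. 3 contains the main estimate, which controls close approaches to the critical point. Sect. 4 applies it to Ulam's approximation. Sect. 5 locates the transition and completes the proof, and Sect. 6 lists what remains open.

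## 2. BASIC TOOLS

Write $f(x)=4x(1-x)$, $g(x)=x(1-x)/2$ and $P\phi=p\,\phi\circ f+q\,\phi\circ g$. A *word* is a finite composition of $f$ and $g$. Put

$$t=x(1-x),\qquad v=-\ln t,\qquad D=-\ln|1-2x|,\qquad a=-\ln(1-g(x)).$$

We call $D$ the *depth* of $x$. Since $1-f(x)=(1-2x)^2$,

$$v\circ f-v=-\ln4+2D,\qquad v\circ g-v=\ln2+a,\qquad Pv-v=-\chi+2pD+qa.\tag{3}$$

The set $\{0,1\}$ is absorbing and $1$ is mapped to $0$. Hence every stationary measure is a mixture of $\delta_0$ and a nontrivial one.

**1) The critical orbit.** No nonempty word maps $1/2$ to itself. Indeed, $f$ sends $1/2$ to $1$, and $g$ sends it to $1/8$. If $x$ has reduced denominator $2^k$ with $k\ge3$, then $f(x)$ and $g(x)$ have reduced denominators $2^{2k-2}$ and $2^{2k+1}$.

**2) The Lyapunov exponent.** The following telescoping argument is a variant of one in [2].

**Lemma 1.** *Every nontrivial stationary measure satisfies*

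$$\int(2pD+qa)\,d\nu=\chi.\tag{4}$$

*Proof.* For the stationary chain, the increments $v(x_{n+1})-v(x_n)$ are stationary and bounded below. Their averages converge almost surely by the ergodic theorem. They equal $(v(x_n)-v(x_0))/n$, which tends to $0$ in probability. So their mean is $0$, and (3) applies. ∎

Since $\lambda=\chi-\int D\,d\nu$, we obtain (2), and also

$$\lambda(\nu)=(2p-1)\int D\,d\nu+q\int a\,d\nu.\tag{5}$$

**3) The snapshot attractor.** We use the standard combination of local contraction and steering by suitable words; compare [3,6].

**Lemma 2.** *Part (c) of the Theorem holds.*

*Proof.* Passing to an ergodic component, assume that $\nu$ is ergodic with $\lambda<0$. Let $\Pi_n$ be the modulus of the derivative of the first $n$ maps along a typical orbit $x_n$. Then $n^{-1}\ln\Pi_n\to\lambda$ and $D(x_n)/n\to0$, so $\sum\Pi_ne^{D(x_n)}<\infty$. For a second orbit,

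$$|y_{n+1}-x_{n+1}|\le\frac{\Pi_{n+1}}{\Pi_n}\,|y_n-x_n|\,\big(1+|y_n-x_n|e^{D(x_n)}\big).$$

By induction, $|y_n-x_n|\le e\,|y_0-x_0|\,\Pi_n$ if $y_0$ is close enough to $x_0$. By Fubini's theorem there is therefore an open interval $O$ with the following property. With positive probability, all its points approach a single $\nu$-equidistributed orbit at exponential rate $\lambda$ or faster.

Next, every compact $Q\subset(0,1)$ is mapped into any given open interval by some word. The map $f\circ g=2t-t^2$ takes values in $[0,7/16]$ and increases on $[0,1/2]$. There $f(g(x))/x$ decreases from $2$ to $7/8$. So its iterates converge uniformly on $Q$ to a fixed point $x_*\in(0,1/2)$.

The word $g\circ g\circ f$ has derivative $1$ at $0$ and lies below the diagonal. Under it, the orbit of $x_*$ decreases to $0$ with consecutive ratios tending to $1$. This orbit meets $[\sin^2(2^{-m}\alpha),\sin^2(2^{-m}\beta)]$ for all large $m$, whenever $0<\alpha<\beta<\pi/2$. Finally, $f^m$ maps that interval onto $[\sin^2\alpha,\sin^2\beta]$. This proves the claim, and shows that $\nu$ has full support.

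An orbit starting in $(0,1)\setminus\mathcal N$ stays in $(0,1)$. Where $t$ is small, the increment of $v$ is at most $-\ln r+\chi/2$. By the law of large numbers, the orbit returns infinitely often to a fixed compact subset of $(0,1)$. At each return, the conditional probability that it equidistributes to $\nu$ is bounded below. Lévy's zero-one law makes this event almost sure.

Two such orbits therefore visit a compact set whose interior has $\nu$-measure above $1/2$ simultaneously infinitely often. The same argument gives synchronization at the stated rate.

A nontrivial stationary measure gives no mass to $\mathcal N$, since that mass would be carried to $1$. Equidistribution now gives uniqueness. Synchronization with a stationary orbit gives convergence in law. ∎

## 3. CLOSE APPROACHES TO THE CRITICAL POINT

In this section and the next we assume $1/3<p<1/2$ and

**(H)** no nontrivial stationary measure has $\lambda\ge0$.

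This hypothesis holds vacuously if there is no nontrivial stationary measure. The positive constants $c,C$ depend only on $p$.

Put $D_k=D(x_k)$ and $S_k=\sum_{l<k}(1+D_l)$. Call a time $k\ge1$ *deep* if $D_k>8S_k$.

**Proposition 3.** *As $L\to\infty$,*

$$n(L):=\sup_{x_0\in[0,1]}E\,\#\{k\ge L:\ k\text{ is deep}\}\longrightarrow0 .$$

The idea is as follows. An excursion from $e^{-F}$ spreads the orbit over very many well separated positions. Contraction on average then allows only a much smaller number of those positions to produce a deep time. This protection lasts until the next, longer excursion renews it.

**1) A contracting length.** Let $\ell(J)$ be the length of an interval in the coordinate $z=\ln(x/(1-x))$, so that $dz=dx/t$. By (3), the logarithm of the modulus of the derivative in this coordinate is

$$\xi=D\ \text{ for } f,\qquad \xi=a-D\ \text{ for } g.$$

Correctors of the following kind are standard; see [6].

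**Lemma 4.** *There are a bounded function $U\le0$ and constants $\kappa,\epsilon>0$ such that $\Delta=\xi+U(x_1)-U(x)$ and $w=t^\epsilon(1+D)$ satisfy*

$$E_x\Delta\le-\kappa w,\qquad|\Delta|\le Cw\qquad(x\in(0,1),\ x\ne1/2).$$

*Proof.* Choose $\theta>0$ with $\sigma=1-2p(1+\theta)>0$, and put

$$\psi=E_x\xi+\theta(Pv-v)=-\sigma D+(1+\theta)qa-\theta\chi .$$

Its integral is $\lambda(\nu)<0$ for nontrivial $\nu$, and $-\theta\chi<0$ for $\delta_0$. The continuous functions

$$\psi_K=-(\sigma-1/K)\min(D,K)+(1+\theta)qa-\theta\chi+1/K\qquad(K>1/\sigma)$$

decrease to $\psi$ and satisfy $\psi_K\ge\psi+(1+D)/K$.

The set of stationary measures is compact. Hence there are $K$ and a polynomial $\tilde\psi\ge\psi_K$ in $t$ with negative integral for all of them. By the Krylov–Bogolyubov argument, $\sum_{k=1}^mP^k\tilde\psi\le0$ on $[0,1]$ for some $m$. The function $u=\sum_{k<m}(1-k/m)P^k\tilde\psi$ is a polynomial in $t$, and $\tilde\psi+Pu-u=m^{-1}\sum_{k=1}^mP^k\tilde\psi\le0$. Thus $b=E_x\xi+Pu-u$ satisfies

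$$b+\theta(Pv-v)\le-(1+D)/K,\qquad b\le Ct.$$

The second bound uses $E_x\xi\le qa$ and $t(x_1)\le4t(x)$.

Take $U=u-(\theta/\epsilon)t^\epsilon-\max u$. Since $-e^{-\epsilon v}/\epsilon$ is concave in $v$,

$$E_x\Delta\le b+t^\epsilon\theta(Pv-v)\le Ct(1-t^\epsilon)-w/K .$$

For $\epsilon\le1/2$ we have $t(1-t^\epsilon)\le\epsilon t\ln(1/t)\le\epsilon w$. A small $\epsilon$ gives the first claim. The second follows from $D+a\le Cw$ and $|U(x_1)-U(x)|\le Ct^\epsilon$. ∎

**2) Excursions from the origin.** The next proof conditions on everything except a lacunary family of binary choices, in the spirit of Gouëzel's pivoting method [9].

**Lemma 5.** *Fix $\delta\in(0,1/2)$. Let $F$ be large and $0<x_0\le e^{-F}$. There are a finite stopping time $\tau\ge F/2$ and an event $G$ determined by time $\tau$ such that:*

* *$x_k\le1/10$ for $k\le\tau$, and $x_\tau\ge1/(160F)$ on $G$;*
* *$\Pr(G^c)\le CF^{-\delta}$;*
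* *$\Pr(G,\ |x_\tau-y|\le e^{-3F})\le\exp(-cF^{1-\delta})$ for every $y$.*

*Here $c$ and $C$ may also depend on $\delta$.*

*Proof.* Let $s_k=x_0r_1\cdots r_k\ge x_k$, and let $\tau$ be the first even time with $s_\tau\ge1/160$. Then $\tau\ge F/2$, and $s_k\le1/10$ for $k\le\tau$. The ratio $Y_k=s_k/x_k$ obeys

$$Y_0=1,\qquad Y_{k+1}=Y_k+\frac{s_k}{1-s_k/Y_k}.\tag{6}$$

Put $R=5\sum_{k<\tau,\ k\text{ even}}s_k$, so that $\sum_{k<\tau}s_k\le R$ and $Y_\tau\le1+2R$. The integer random walk $\log_2(s_k/x_0)$ has positive drift, so its expected number of visits to a site is uniformly bounded. Hence $ER\le C$.

Let $A=2F^\delta$, $m=\lfloor(F-6)/A\rfloor$ and $u_j=e^{-jA}/160$ for $1\le j\le m$. Let $\tau_j$ be the first even time with $s_{\tau_j}\ge u_j$. These times are distinct and precede $\tau$, and $s_{\tau_j}<16u_j$. Call $j$ *mixed* if $r_{\tau_j+1}\ne r_{\tau_j+2}$. These events are independent, each with probability $2pq$.

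Let $G$ be the event that $R\le F^\delta$ and at least $pqm$ indices are mixed. Markov's and Chebyshev's inequalities give $\Pr(G^c)\le CF^{-\delta}$. On $G$ we have $Y_\tau\le F$, so $x_\tau\ge1/(160F)$.

Condition on all the unordered pairs $\{r_{2i+1},r_{2i+2}\}$. They determine $\tau$, $R$, $G$ and the $\tau_j$. Condition also on the order within every pair except the pairs following the mixed $\tau_j$. The remaining orders are independent fair choices.

By (6), reversing the pair after $\tau_j$ changes $Y_{\tau_j+2}$ by an amount between $3s_{\tau_j}$ and $5s_{\tau_j}$. Each later step has derivative $1-(s_k/(Y-s_k))^2\in[e^{-s_k},1]$ for $Y\ge1$. So the change in $Y_\tau$ lies between $3u_je^{-R}$ and $80u_j$, whatever the other orders are.

Take two different choices, and let $j$ be the smallest index at which they differ. On $G$, their values of $Y_\tau$ differ by at least

$$3u_je^{-A/2}-160u_je^{-A}\ge e^{-2F}.$$

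Their values of $x_\tau=s_\tau/Y_\tau$ therefore differ by more than $2e^{-3F}$. At most one of the at least $2^{pqm}$ equally likely choices lies within $e^{-3F}$ of $y$. ∎

**3) Counting the dangerous positions.** Start again from $0<x_0\le e^{-F}$. Call a time $k$ *critical* if $D_k\ge F-1$. The *stage* lasts up to and including the first critical time $k$ with $r_{k+1}=4$. It may last forever.

**Lemma 6.** *There is $\delta>0$ such that, for large $F$, the stage contains a deep time with probability at most $CF^{-\delta}$.*

*Proof.* We follow intervals and cut them near the critical point, as in the constructions of Benedicks and Carleson [10]. The constants are chosen in the order $\eta$; then $\gamma$ and $\alpha$; then $\delta=(1-\gamma)/3$; and finally $F$.

*The tree of intervals.* Call $J$ *small* if $\ell(J)\le\eta\inf_Je^{-D}$, where $\eta$ is a small constant. The function $e^{-D}=\tanh(|z|/2)$ is $\frac12$-Lipschitz in $z$. Therefore

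$$J\text{ not small},\ x\in J\quad\Longrightarrow\quad\ell(J)\ge\tfrac\eta2e^{-D(x)}.\tag{7}$$

Moreover, $|dD/dz|=2te^D$ and $|da/dz|\le t$. So on a small interval containing $x$, the function $\xi$ varies by at most $6\eta t(x)$, and $D$ varies by less than $1$.

Call $\{D\ge F\}$ the *core*. Partition $(0,1)$ into the two halves of the core and intervals $W$ with $\ell(W)\le\frac\eta6\inf_We^{-D}$. Take these intervals of constant length for $|z|\ge1$ and of geometrically decreasing length towards the core. Then an interval with $\ell\le1$ meets at most $CF$ cells.

Fix the noise after the time $\tau$ of Lemma 5. At time $\tau$, start with the at most $CF$ pieces into which the partition divides $[1/(160F),1/10]$. At each time, treat every current interval as follows:

* if it is not small, or meets the core, *cut* it along the partition;
* if the next map is $f$, discard the pieces inside the core;
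* apply the next map to what remains.

All images have $\ell\le1$, so a cut produces at most $CF$ pieces. Each current interval is the monotone image of an interval of values of $x_\tau$. The tree depends only on the noise after $\tau$. On $G$, the orbit lies in a current interval $J_k$ at every time $k\ge\tau$ of the stage.

*A bounded submartingale.* Put

$$h_k=-\ln\ell(J_k)-U(x_k)\ge0,\qquad\varphi(h)=\int_0^hs^{\gamma-1}e^{-\alpha s/F}ds,$$

with $\frac12<\gamma<1$ and $0<\alpha\le\frac12$. The function $\varphi$ is increasing and concave, and $\varphi(\infty)\le CF^\gamma$.

Let $\Delta'=\Delta+6\eta t$. Applying a map to a small interval decreases $h$ by at most $\Delta'$. For small $\eta$, Lemma 4 and the boundedness of $U$ give

$$E\Delta'\le-\kappa w/2,\qquad|\Delta'|\le Cw,\qquad\Delta'\le D+\ln(1/\eta).$$

Suppose that $D\le F$ and $h\ge D+\ln(1/\eta)$. Then both $\Delta'$ and $w$ are at most $\min(h,2F)$. Use Taylor's formula with integral remainder, noting that $h-s\Delta'\ge(1-s)h$ for $0\le s\le1$. The remainder in $\varphi(h-\Delta')=\varphi(h)-\varphi'(h)\Delta'+\cdots$ has modulus at most

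$$3\varphi'(h)\,\Delta'^2\Big(\frac{1-\gamma}{\gamma h}+\frac\alpha F\Big)\le C\varphi'(h)\,w\,(1-\gamma+\alpha).$$

Choosing $\gamma$ close to $1$ and $\alpha$ small, we obtain

$$E\varphi(h-\Delta')\ge\varphi(h)+\tfrac\kappa4\,w\,\varphi'(h).\tag{8}$$

Let $Z_k=\varphi(h_k)$ during the stage and $Z_k=\varphi(\infty)$ afterwards. There are three cases.

(i) *The time is not critical and $J_k$ is not cut.* Then $J_k$ is small, so $h_k\ge D_k+\ln(1/\eta)$. By (8), the conditional mean increment of $Z$ is nonnegative.

(ii) *The time is not critical and $J_k$ is cut.* A small interval meeting the core has $D\ge F-1$ throughout, so $J_k$ is not small. Put $h^*=D_k+\ln(6/\eta)-U(x_k)$. By (7), $h_k\le h^*-1$, while the value of $h$ after the cut is at least $h^*$. By concavity and (8), the conditional mean increment is at least

$$\varphi'(h^*)(1+\kappa w/4)\ge c(1+D_k)^{\gamma-1}(1+D_k)\ge c .$$

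Here we used $h^*\le D_k+C\le2F$ and $1+w\ge c(1+D_k)$.

(iii) *The time is critical.* If the next map is $f$, then $Z$ jumps to its maximum. If it is $g$, the piece containing $x_k$ has $D\ge F-2$ throughout and is contracted by a factor $Ce^{-F}$. So $Z$ does not decrease.

It follows that the expected number of noncritical cuts of $J_k$ is at most $CF^\gamma$. The expected number of critical times is at most $1/p$. By Markov's inequality, $J_k$ is cut more than $M=F^{\gamma+\delta}$ times with probability at most $CF^{-\delta}$.

*Marked points.* Consider every cut in the tree that is preceded by at most $M$ cuts on its branch. Let $I$ be the corresponding interval of values of $x_\tau$, and $\Phi$ the composition from time $\tau$ to the time of the cut. Mark the point $y\in\bar I$ that minimizes $|\Phi(y)-1/2|$. There are at most $(CF)^{M+2}$ marked points, and they are independent of $(G,x_\tau)$.

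Suppose that $G$ holds, that $J_k$ is cut at most $M$ times in the stage, and that $k$ is a deep time of the stage. Then $k>\tau$ and $S=S_k\ge F/2$. So $x_k$ is in the core and $J_k$ is cut. Let $y$ be the point marked for this cut.

A point within $e^{-2S}$ of $x_\tau$ stays within $4^{l-\tau}e^{-2S}\le e^{-D_l}/4$ of $x_l$ for $\tau\le l<k$. Hence on this neighbourhood

$$|\Phi'|\ge\prod_{\tau\le l<k}\tfrac14e^{-D_l}\ge e^{-2S}.$$

Since $\Phi$ is monotone on $I$,

$$e^{-2S}\min\big(e^{-2S},|x_\tau-y|\big)\le|\Phi(x_\tau)-\Phi(y)|\le e^{-D_k}<e^{-8S}.$$

Thus $|x_\tau-y|\le e^{-6S}\le e^{-3F}$. By Lemma 5, the probability of a deep time is at most

$$CF^{-\delta}+(CF)^{M+2}\exp(-cF^{1-\delta}).$$

Since $M=F^{1-2\delta}$, the last term is negligible. ∎

**4) Proof of Proposition 3.** A deep time remains deep if the orbit is restarted at an intermediate time. An orbit that has reached $0$ has no further deep times.

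If a stage with parameter $F$ ends at time $k$, then $x_{k+2}\le4e^{-2(F-1)}\le e^{-3F/2}$, and the times $k+1$ and $k+2$ are not deep. A stage with parameter $3F/2$ then begins. Summing Lemma 6 over the successive stages, an orbit starting in $[0,e^{-F}]$ has a deep time with probability at most $CF^{-\delta}$.

A run of $\lceil2F\rceil$ applications of $g$ brings every point below $e^{-F}$. Such a run occurs before time $L$ with probability tending to $1$. Hence

$$\pi(L):=\sup_{x_0}\Pr(\text{some }k\ge L\text{ is deep})\longrightarrow0 .$$

Choose $L_0$ with $\pi(L_0)\le1/2$. Let $n^*$ be the supremum of the expected number of deep times up to a fixed horizon. The Markov property gives $n^*\le L_0+(1+n^*)/2$, so $n^*\le2L_0+1$ for every horizon. Therefore $n(L)\le(2L_0+2)\pi(L)$. ∎

## 4. FINITE APPROXIMATIONS OF THE PERRON-FROBENIUS OPERATOR

The Ulam matrix describes the following chain. Apply the random map to $X_k$, and choose $X_{k+1}$ uniformly in the cell containing the image. We take this chain two-sided and stationary, with marginal $\nu_N$. After $j$ steps it is within $4^j/N$ of the true orbit with the same starting point and noise.

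**Proposition 7.** *Assume $1/3<p<1/2$ and (H). If $\nu_N\to\nu$ weakly along a subsequence, then $\nu$ is a nontrivial stationary measure and $\lambda_N\to\lambda(\nu)$ along that subsequence.*

*Proof.* The limit is stationary, because the maps are continuous and the rounding error tends to $0$. We must control the singularity at $1/2$ and exclude an atom at $0$.

**1) Uniform integrability of the depth.** Put $B=\frac12\ln N$ and $\bar D_k=\min(D(X_k),B)$. Say that $k$ is *deep from* $l<k$ if

$$\bar D_k>20\sum_{l\le i<k}(1+\bar D_i).$$

This forces $k-l<B/20$. Over that time the true orbit from $X_l$ stays within $e^{-1.9B}$ of the chain. For large $N$, their depths capped at $B$ thus differ by at most $1$. So $k-l$ is a deep time of the true orbit. Given the past up to time $l$, the expected number of $k\ge l+L$ that are deep from $l$ is therefore at most $n(L)$.

Take the largest $l<0$ from which $0$ is not deep. This gives

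$$\bar D_0\le20\sum_{j\ge1}(1+\bar D_{-j})\,\mathbf 1\{0\text{ is deep from }1-j\},\tag{9}$$

where the indicator is $1$ for $j=1$. By stationarity, the terms with $j>L$ have total expectation at most $20\,n(L)(1+E\bar D_0)$.

No nonempty word maps $1/2$ to itself. By continuity there is $K_1=K_1(L)$ such that, for large $N$, $\bar D_0>K_1$ implies $\bar D_{-j}\le K_1$ for $1\le j\le L$. Let $K=40L(1+K_1)$. On $\{\bar D_0>K\}$, the terms of (9) with $j\le L$ contribute at most $\bar D_0/2$. Hence

$$E[\bar D_0;\ \bar D_0>K]\le40\,n(L)\,(1+E\bar D_0).$$

One choice of $L$ with $40n(L)\le1/2$ bounds $E\bar D_0$ independently of large $N$. Letting $L\to\infty$ then gives uniform integrability.

It remains to remove the cap. The mean of $D$ over any cell is at most $\ln N+1=2B+1$. The cells meeting $\{D>B\}$ lie in $\{D>B-1\}$. Thus

$$\int_{D>B}D\,d\nu_N\le3E[\bar D_0;\ \bar D_0>B-1]\longrightarrow0 .$$

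We conclude that $\int D\,d\nu_N\to\int D\,d\nu$.

**2) The first cells carry no mass.** We claim that $\nu_N([0,M/N])\to0$ for every integer $M$. Fix $\vartheta\in(3/4,1)$ with $\chi+\ln\vartheta>0$, and fix a time horizon $n$. If $X_0\le M/N$ and $N$ is large, then $y_k=NX_k$ satisfies $y_{k+1}\ge\vartheta r_{k+1}y_k-1$ for $k\le n$. With $\Gamma_k=\vartheta^kr_1\cdots r_k$, this gives

$$y_k\ge\Gamma_k\Big(y_0-\sum_{i\ge1}\Gamma_i^{-1}\Big).$$

Almost surely $\Gamma_k$ grows exponentially. So there is $M'$ such that, from any value $y\ge M'$, the chain stays above $M$ until the horizon with probability at least $1/2$.

Given $X_0\le M/N$, we have $y_0\ge3/4$ with probability at least $1/4$. Each application of $f$ then at least triples $y-1/2$. Hence there are $n_0$ and $c_0>0$, independent of $n$ and of large $N$, such that

$$\Pr\big(X_0\le M/N,\ \ X_k>M/N\text{ for }n_0\le k\le n\big)\ge c_0\,\nu_N([0,M/N]).$$

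At most $n_0$ of any $n$ consecutive time shifts of this event can occur. So $\limsup_N\nu_N([0,M/N])\le n_0/(c_0n)$, and the claim follows. Cells near $1$ are mapped to cells near $0$, so also $\nu_N(t\le M/N)\to0$.

**3) No atom at the origin.** The function $V=-\ln(t+M/N)$ is concave in $v$, and rounding changes it by at most $1/M$. Stationarity and (3) give

$$0\le\int\frac t{t+M/N}\,(-\chi+2pD+qa)\,d\nu_N+\frac1M .$$

By the previous step, $\int t/(t+M/N)\,d\nu_N\to1$. Letting $N\to\infty$ and then $M\to\infty$, and using (4), we find

$$\chi\le\int(2pD+qa)\,d\nu=\chi\,\nu((0,1)).$$

So $\nu$ is nontrivial, and $\lambda_N\to\lambda(\nu)$ by step 1. ∎

## 5. THE TRANSITION TO CHAOS

We now go through the range of $p$.

**(1) $p\le1/3$.** By (4) there is no nontrivial stationary measure, since the left side is positive and $\chi\le0$.

**(2) $1/3<p<1/2$.** If there were no nontrivial stationary measure, (H) would hold and Proposition 7 would produce one. This proves (a) in this range.

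To find the sign of the exponent, put $y=4t$. Then

$$D=-\tfrac12\ln(1-y),\qquad a=-\ln(1-y/8).$$

Comparing power series gives $a<D/4$ on $(0,1)$. By (5),

$$\lambda<\frac{7p-3}4\int D\,d\nu,$$

so $\lambda<0$ for $p\le3/7$.

Now let $3/7\le p\le9/20$ and $m_k=\int y^kd\nu$. The two maps send $y$ to $4y(1-y)$ and $y/2-y^2/16$. Stationarity of $m_1$ gives

$$\frac{m_2}{m_1}=\frac{56p-8}{63p+1}\ge\frac47 .$$

The function $D/y$ is convex and increasing in $y$. Jensen's inequality for the probability measure $y\,d\nu/m_1$ yields

$$\int D\,d\nu\ge\tfrac78\ln\tfrac73\;m_1>0.7413\,m_1 .$$

By convexity, $\int a\,d\nu\le m_1\ln\frac87<0.1336\,m_1$. Since $(1-2p)/q\ge2/11$, equation (5) gives

$$\frac{\lambda}{q\,m_1}<0.1336-\frac2{11}\cdot0.7413<0 .$$

**(3) $p\ge1/2$.** Formula (2) gives $\lambda>0$, which completes (b).

For existence when $p>1/2$ we count monotone branches, as in Ruelle's inequality [11]. Let $\beta=1/(2p)<1$, and let $x_0$ have density proportional to $t^{-\beta}$. Put

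$$\Lambda_n=\ln\Big|\frac{dx_n}{dx_0}\Big|+\beta\big(v(x_n)-v(x_0)\big).$$

Its terms are integrable, since they are logarithms of moduli of polynomials in $x_0$. By (3), its conditional mean increment is $(1-\beta)\chi+\beta qa\ge(1-\beta)\chi$.

For fixed noise, each left-right itinerary of length $n$ defines an interval of monotonicity. By a change of variables, the integral of $e^{\Lambda_n}$ over that interval is at most $1$. Let $R_n$ count the times $k<n$ with $x_k>1/2$. Then $Ee^{\Lambda_n-\theta R_n}\le(1+e^{-\theta})^n$ for $\theta>0$, and Jensen's inequality gives

$$\theta\,ER_n/n\ge(1-\beta)\chi-\ln(1+e^{-\theta}).$$

The right side is positive for large $\theta$. Any limit of the time-averaged laws is thus a stationary measure charging $[1/2,1]$, and it has a nontrivial component. This completes (a).

Part (c) is Lemma 2. Under its assumption, (b) gives $p<1/2$ and uniqueness gives (H). Proposition 7 then identifies every limit point of $\nu_N$ with $\nu$, which proves (d). ∎

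## 6. CONCLUSIONS

The intermittent regime described in [1] is now established for $1/3<p\le0.45$. A cloud of initial conditions with a density collapses almost surely, in the sense that its variance tends to zero. The law of its centre tends to a measure of full support. Ulam's approximation converges to that measure and gives the correct exponent.

The supremum $p_c$ of the initial range in which these statements hold satisfies $0.45\le p_c\le0.5$, in agreement with the numerical value $0.47$. The exponent vanishes linearly as $p$ decreases to $1/3$. Indeed, for $1/3<p<3/7$, formula (2), the bound of Sect. 5 and $\int D\,d\nu=\chi-\lambda>\chi$ give

$$-\frac{1-2p}{2p}\,\chi<\lambda<-\frac{3-7p}4\,\chi .$$

We have not shown that the exponent changes sign only once between $0.45$ and $0.5$, nor that a nontrivial stationary measure exists at $p=1/2$. Absolute continuity in the synchronized regime, a rate for Ulam's method, and its convergence in the chaotic regime are also left open.
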